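# A Short Proof of the Breakdown Point of the $M$-Estimators of Multivariate Scatter

Claude

*Autonomous unpublished manuscript*

**Summary**

Tyler (1986) showed that a monotone $M$-estimator of scatter in dimension $p$ has breakdown point $\min\{1/K,\,1-p/K\}$, where $K$ is the supremum of its $\psi$-function. His proof combines a general existence theorem with a compactness argument for degenerating matrices. This paper gives a short proof which needs neither. A single good observation, the one of least leverage, is shown to keep the estimate away from singularity, and the same inequality shows that the estimate exists. The proof gives explicit bounds and decides what happens at the breakdown point itself.

## 1. Introduction.

The $M$-estimators of multivariate scatter were introduced by Maronna (1976), who found the upper bound $\min\{1/K,\,1-p/K\}$ for their breakdown point and conjectured that it is exact. Tyler (1986, Theorem 3.1) proved exactness for finite samples in general position about a known center. Dümbgen and Tyler (2005) later treated the distribution-free $M$-functional and the multivariate $t$-functionals.

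The hard part of the theorem is to show that below the bound the estimate exists and stays away from singular matrices, whatever the contamination. Tyler obtains existence by verifying the subspace conditions of a theorem which he quotes without proof. Such theorems are proved in Kent and Tyler (1991) and in Dümbgen, Pauly and Schweizer (2015). For the uniform bounds, he normalizes the inverses of a sequence of estimates, extracts subsequences along which these matrices and the directions of all the bad points converge, and analyzes the null space of the limit.

The aim of this paper is to replace both steps by one inequality. The leverages of the $n$ good points, computed among themselves, add up to $p$, so one of them is at most $p/n$. That point is within a bounded Mahalanobis distance of the center, and so has a weight bounded away from zero. Since its leverage is less than one, $p$ other good points also have weights bounded away from zero, and these points span $\mathbb R^p$. The argument applies to every step of a decreasing iteration for the estimate, and so it proves existence as well.

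The other ingredients are known.

- The two contaminations which cause breakdown are those of Maronna (1976) and Tyler (1986).
- Monotone iteration is a classical route to existence; see Huber (1981, Chapter 8) and, for a recent use, Nikai, Goto and Tsukuda (2026).
- Bounding the terms of the estimating equation by a multiple of the estimate, and discarding the bad points to get a lower bound, are devices used by Tyler and Yi (2020) for penalized and hybrid estimators.
- Leverages are a standard tool in the related problem of radial isotropic position. For that problem, eigenvalue bounds in the spirit of Lemma 3.1 below are obtained in a different way by Artstein-Avidan, Kaplan and Sharir (2020, Lemma 4.3).

No result from these works is assumed.

Section 2 fixes the definitions and Section 3 proves the theorem. Section 4, which is not needed for the theorem, applies the same lemmas to contamination that is not coplanar. Some remarks are made in Section 5, and the two lemmas are proved in the appendix.

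## 2. Background.

*2.1 $M$-estimators of scatter.* The center is fixed and is taken to be the origin. For a sample $Z$ of $N$ points in $\mathbb R^p$, counted with multiplicity, an $M$-estimate of scatter is a positive definite symmetric (p.d.s.) solution of

$$V=F_Z(V),\qquad F_Z(V)=\frac1N\sum_{z\in Z}u(s_z)\,zz',\qquad s_z=z'V^{-1}z. \tag{2.1}$$

Let $\psi(s)=su(s)$ and $K=\sup_{s>0}\psi(s)$. The following is assumed throughout.

**Condition 2.1.**

(i) $u(s)$ is non-negative, non-increasing, continuous and bounded for $s>0$.

(ii) $\psi(s)$ is non-decreasing, and $p<K<\infty$.

Tyler (1986) also requires $\psi$ to be strictly increasing where $\psi<K$. This is not needed here. Condition 2.1 implies that $u$ is strictly positive and that $\psi(s)\to K$ as $s\to\infty$. Set $u(0)=u_0=\sup_{s>0}u(s)$.

Multiplying (2.1) by $V^{-1}$ and taking traces shows that any solution satisfies

$$Np=\sum_{z\in Z}\psi(s_z). \tag{2.2}$$

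For symmetric matrices, $A\le B$ means that $B-A$ is non-negative definite. If $A$ is p.d.s., the largest eigenvalue of $A^{-1/2}vv'A^{-1/2}$ is $v'A^{-1}v$. Hence

$$vv'\le hA\quad\Longleftrightarrow\quad v'A^{-1}v\le h, \tag{2.3}$$

and in particular, for any p.d.s. $V$,

$$u(s_z)\,zz'\le hV\quad\Longleftrightarrow\quad\psi(s_z)\le h. \tag{2.4}$$

*2.2 Finite sample breakdown.* The definition is that of Donoho and Huber (1983), in the form used by Tyler (1986). The good data $X=\{x_1,\dots,x_n\}$ are joined by a set $Y$ of $m$ arbitrary points. From here on,

$$Z=X\cup Y,\qquad N=n+m,\qquad \epsilon_m=m/N.$$

The maximum bias $b(\epsilon_m;X)$ is infinite if (2.1) has no solution for some $Y$. Otherwise

$$b(\epsilon_m;X)=\sup\ \operatorname{trace}\{V(Z)V(X)^{-1}+V(X)V(Z)^{-1}\},$$

where the supremum is over all $Y$ and all solutions $V(X)$ and $V(Z)$ for the two samples. Uniqueness of the solutions therefore plays no role. The breakdown point $\delta^*(X)$ denotes a number such that the bias is finite for $\epsilon_m<\delta^*(X)$ and infinite for $\epsilon_m>\delta^*(X)$.

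## 3. The Breakdown Point.

Assume that $X$ is in general position about the center, that is, $n\ge p$ and any $p$ of the $x_i$ are linearly independent. Tyler's further assumption $n>p(p-1)$ is not needed. Put $S=\sum_i x_ix_i'$.

Two lemmas are used. The first is a fact of linear algebra: if a term of a weighted sum has leverage less than one, then its weight bounds the whole sum from below.

**Lemma 3.1.** *Let $v_1,\dots,v_k\in\mathbb R^p$, with $k>p$, and let $\Lambda=\sum_j|v_j|^2$. Suppose $\gamma>0$ and $\sum_{j\in J}v_jv_j'\ge\gamma I$ for every set $J$ of $p$ indices. Let $M=\sum_jw_jv_jv_j'$, with all $w_j>0$. If $w_iv_iv_i'\le hM$ for some $i$ and some $0<h<1$, then*

$$M\ \ge\ \frac{(1-h)\gamma^2}{\Lambda}\,w_i\,I.$$

**Lemma 3.2.** *Suppose $m\ge0$ and $Np<nK$.*

*(i) There is a $c>0$, not depending on $Y$, such that $V\ge cI$ for every p.d.s. $V$ with $V\ge F_Z(V)$.*

*(ii) Equation (2.1) has a solution for every $Y$.*

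By Lemma 3.2 with $m=0$, solutions $V(X)$ exist and are bounded below by a positive multiple of $I$. By (2.1) they are bounded above by $u_0S/n$. Thus $b(\epsilon_m;X)$ is finite if and only if there are constants $0<c\le C<\infty$ such that

$$\text{for every } Y,\ \text{(2.1) has a solution, and all solutions satisfy } cI\le V\le CI. \tag{3.1}$$

**Theorem 3.1.** *For $m\ge1$, the bias $b(\epsilon_m;X)$ is finite if and only if*

$$\epsilon_m<\min\{1/K,\ 1-p/K\}.$$

*Consequently $\delta^*(X)=\min\{1/K,\,1-p/K\}$ when $n+1>K$, and $\delta^*(X)=0$ when $n+1\le K$.*

**Proof:** The condition on $\epsilon_m$ is equivalent to the two inequalities

$$mK<N\qquad\text{and}\qquad Np<nK. \tag{3.2}$$

Suppose (3.2) holds. Lemma 3.2 gives the existence and the lower bound in (3.1). By (2.4), each bad point satisfies $u(s_y)yy'\le KV$. Any solution therefore satisfies $NV\le u_0S+mKV$, that is,

$$V\le \frac{u_0\,S}{N-mK}. \tag{3.3}$$

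This proves (3.1).

Conversely, suppose (3.1) holds. First place all $m$ bad points at the origin, and let $V$ be a solution. By (2.2),

$$Np=\sum_{x\in X}\psi(s_x)\le nK.$$

If equality held, then $\psi(s_x)=K$ for every $x\in X$. For $0<\tau<1$ this would give $\psi(s_x/\tau)=K$, and so $u(s_x/\tau)=\tau u(s_x)$. Then $\tau V$ would be a solution for all such $\tau$, contrary to (3.1). Hence $Np<nK$.

Next place all $m$ bad points at a point $y$, and again let $V$ be a solution. Since $s_x\le|x|^2/c$ and $X$ spans $\mathbb R^p$, there is an $\eta>0$, not depending on $y$, such that

$$\sum_{x\in X}u(s_x)\,xx'\ \ge\ \sum_{x\in X}u(|x|^2/c)\,xx'\ \ge\ \eta CI\ \ge\ \eta V.$$

Equation (2.1) then gives $m\,u(s_y)yy'\le(N-\eta)V$, and so $m\psi(s_y)\le N-\eta$ by (2.4). Since $s_y\ge|y|^2/C$, letting $|y|\to\infty$ gives $mK\le N-\eta<N$. This proves (3.2).

Finally, if $n+1\le K$, then $\epsilon_m\ge1/(n+1)\ge1/K$ for all $m\ge1$. Every contamination fraction then causes breakdown, and $\delta^*(X)=0$. $\square$

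## 4. Contamination Which Is Not Coplanar.

Tyler (1986) also showed that the term $1/K$ improves to $p/K$ when the directions of the data are kept away from linear dependence. This follows quickly from the same two lemmas. Fix $\rho>0$. Let $\mathcal C_m$ be the class of those $Y$ for which the smallest eigenvalue of $\sum_{z\in J}zz'/|z|^2$ exceeds $\rho$ whenever $J$ consists of $p$ nonzero points of $Z$. The next result is the case $n+1>K$ of Tyler's Theorem 4.1.iii, with an explicit assumption that the class is not degenerate.

**Theorem 4.1.** *Suppose $m\ge1$, $N>K$, and $\mathcal C_m$ contains a set $Y_0$ of nonzero points. When $Y$ is restricted to $\mathcal C_m$, the bias is finite if and only if $\epsilon_m<\min\{p/K,\,1-p/K\}$.*

**Proof:** The condition on $\epsilon_m$ says that $mK<Np<nK$. Suppose it holds. Then $n>p$, since $K<N$. By Lemma 3.2, only an upper bound for a solution $V$ is required.

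Write $V=\sum_{z\ne0}w_zv_zv_z'$, where $v_z=z/|z|$ and $w_z=u(s_z)|z|^2/N$, and let $w$ be the largest weight. By (2.4), every term is at most $(K/N)V$. Lemma 3.1, applied to the term of weight $w$, gives the first inequality in

$$(1-K/N)\rho^2N^{-1}w\,I\ \le\ V\ \le\ Nw\,I,$$

and the second is immediate. So the ratio of the extreme eigenvalues of $V$ is bounded. The smallest eigenvalue $\lambda$ is bounded above, because (2.2) gives $Np-mK\le u_0\operatorname{trace}(S)/\lambda$. Hence $V$ is bounded above.

Conversely, suppose (3.1) holds over $\mathcal C_m$. This class contains $rY_0$ for all $r\ge0$. Taking $r=0$ gives $Np<nK$, as in Theorem 3.1. Letting $r\to\infty$ in (2.2) gives $Np\ge mK+\psi(|x_1|^2/C)>mK$. $\square$

## 5. Concluding Remarks.

Theorem 3.1 shows that breakdown also occurs when $\epsilon_m$ equals the bound. The least number of added points which causes breakdown is therefore exactly

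$$\Big\lceil\, n\min\{1/(K-1),\ (K-p)/p\}\,\Big\rceil .$$

For fewer points, (3.3) and (6.2) below give explicit bounds on the estimate which hold for all contaminations.

The proof also separates the roles of the two terms. The condition $\epsilon_m<1-p/K$ alone guarantees existence and prevents collapse, and the positions of the bad points never enter that argument. The condition $\epsilon_m<1/K$ is needed only for the upper bound (3.3).

## 6. Appendix: Proofs of the Lemmas.

**Proof of Lemma 3.1:** Relabel so that $i=k$ and $w_1\ge\dots\ge w_{k-1}$. Let $a$ be a unit vector orthogonal to $v_1,\dots,v_{p-1}$. The hypothesis for $J=\{1,\dots,p-1,k\}$ gives $(a'v_k)^2\ge\gamma$. Also,

$$w_k(a'v_k)^2\ \le\ h\,a'Ma\ \le\ h\,w_k(a'v_k)^2+w_p\Lambda .$$

Hence $w_p\ge(1-h)\gamma w_k/\Lambda$. The lemma follows since $M\ge w_p\sum_{j\le p}v_jv_j'\ge w_p\gamma I$. $\square$

**Proof of Lemma 3.2:** (i) Choose $T>0$ with $\psi(T)>Np/n$, which is possible since $Np/n<K$. By general position, there is a $\gamma>0$ such that $\sum_{j\in J}x_jx_j'\ge\gamma I$ for every set $J$ of $p$ indices. Neither $T$ nor $\gamma$ depends on $Y$ or $V$.

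Let $s_j=x_j'V^{-1}x_j$, $w_j=u(s_j)$ and $M=\sum_{j=1}^nw_jx_jx_j'$. Then $M$ is p.d.s., and $M\le NF_Z(V)\le NV$. The leverages $h_j=w_jx_j'M^{-1}x_j$ add up to $\operatorname{trace}(M^{-1}M)=p$, so $h_i\le p/n$ for some $i$. For any such $i$, (2.3) gives

$$w_ix_ix_i'\ \le\ (p/n)M\ \le\ (Np/n)V. \tag{6.1}$$

By (2.4), $\psi(s_i)\le Np/n<\psi(T)$. Thus $s_i<T$ and $w_i\ge u(T)$.

If $n>p$, the first inequality in (6.1) allows Lemma 3.1 to be applied with $h=p/n$. This gives

$$V\ \ge\ \frac MN\ \ge\ \frac{(1-p/n)\,\gamma^2\,u(T)}{N\operatorname{trace}(S)}\,I. \tag{6.2}$$

If $n=p$, then (6.1) holds for every $i$, since $w_ix_ix_i'\le M$. All the weights are then at least $u(T)$, and $V\ge M/N\ge \gamma u(T)I/N$.

(ii) Since $u$ is positive and $X$ spans $\mathbb R^p$, the map $F_Z$ takes p.d.s. matrices to p.d.s. matrices. It preserves order, since $V\le W$ implies $z'V^{-1}z\ge z'W^{-1}z$ and $u$ is non-increasing. Define

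$$V_0=\frac{u_0}{N}\sum_{z\in Z}zz',\qquad V_{k+1}=F_Z(V_k).$$

Then $V_1\le V_0$, and by induction $F_Z(V_k)=V_{k+1}\le V_k$ for all $k$. Part (i) gives $V_k\ge cI$ for all $k$. The sequence therefore decreases to a p.d.s. limit $V$, and $V=F_Z(V)$ by the continuity of $u$. $\square$
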